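\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{claim}[theorem]{Claim}
\newtheorem{conclusion}[theorem]{Conclusion}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{convention}[theorem]{Convention}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}

\newcommand{\rest}{{\restriction}}
\newcommand{\hrtg}{\operatorname{hrtg}}
\newcommand{\wlor}{\operatorname{wlor}}
\newcommand{\cf}{\operatorname{cf}}
\newcommand{\pcf}{\operatorname{pcf}}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\ZF}{\mathrm{ZF}}
\newcommand{\ZFC}{\mathrm{ZFC}}
\newcommand{\DC}{\mathrm{DC}}
\newcommand{\Ax}{\mathrm{Ax}}
\newcommand{\bV}{\mathbf V}
\newcommand{\bU}{\mathbf U}
\newcommand{\bN}{\mathbf N}
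\newcommand{\bM}{\mathbf M}
\newcommand{\bW}{\mathbf W}
\newcommand{\bq}{\mathbf q}
\newcommand{\bbP}{\mathbb P}
\newcommand{\bbQ}{\mathbb Q}
\newcommand{\bbR}{\mathbb R}
\newcommand{\bbC}{\mathbb C}
\newcommand{\cB}{\mathcal B}
\newcommand{\cH}{\mathcal H}
\newcommand{\cP}{\mathcal P}
\newcommand{\cU}{\mathcal U}
\newcommand{\ga}{\mathfrak a}
\newcommand{\gb}{\mathfrak b}

\begin{document}

\title{ZF + DC does not bound the power of $\aleph_\omega$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 03E04, 03E25; Secondary 03E35, 03E55}
\keywords{set theory, dependent choice, pcf, singular cardinals,
Prikry type forcing}

\begin{abstract}
In ZFC, if $\aleph_\omega$ is strong limit then
$2^{\aleph_\omega}<\aleph_{\omega_4}$. We ask how much choice this needs.
From infinitely many supercompact cardinals we get models of ZF + DC in
which all successor cardinals are regular, GCH holds below $\aleph_\omega$
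in the surjective sense, and a prescribed, arbitrarily large aleph embeds
into ${}^\omega\aleph_\omega$, even as a sequence increasing modulo finite.
So the bound fails under DC already for well ordered families. On the other
hand, ZF + DC + Ax$_4$ proves that if $2^{\aleph_0}<\aleph_\omega$, then
such sequences are shorter than $\aleph_{\omega_4}$.
\end{abstract}

\maketitle
\setcounter{section}{-1}

\centerline{Annotated Content}
\medskip

\noindent \S0 \quad Introduction
\begin{quote}
[We state the two main theorems, describe earlier work and list the results
which are quoted.]
\end{quote}

\noindent \S1 \quad Guided iterations
\begin{quote}
[A guide is an ultrafilter on a forcing notion which contains the dense open
sets. With guides we can make $\omega$ many collapses below $\mu$ by a
$\mu^+$-c.c.\ forcing. We characterize the generic sequences.]
\end{quote}

\noindent \S2 \quad No bound in ZF + DC
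\begin{quote}
[We make $n$ guided collapses in the $n$-th block of cardinals, and keep the
sets definable from $o(n)$ of them. The main point is that DC holds,
Theorem \ref{dc}.]
\end{quote}

\noindent \S3 \quad The bound returns
\begin{quote}
[We prove the $\aleph_{\omega_4}$ bound for increasing sequences from
$\DC+\Ax_4$. We also show that in \S2 one cannot have $\DC_{\aleph_1}$.]
\end{quote}

\section{Introduction}

\subsection*{(0A) Background and results}

Shelah \cite{Sh:g} proved in ZFC that if $\aleph_\omega$ is strong limit,
then $2^{\aleph_\omega}<\aleph_{\omega_4}$. Following a suggestion of Gitik,
he began in \cite{Sh:497} to examine what remains of pcf theory in
$\ZF+\DC$. In \cite{Sh:835} and \cite{Sh:1005} he added the axiom $\Ax_4$,
``every $[\lambda]^{\aleph_0}$ can be well ordered'', proved the pcf theorem
from it, and proposed $\ZF+\DC+\Ax_4$ as a framework for combinatorial set
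theory. The bound at $\aleph_\omega$ is the natural test of this programme.
Does DC suffice for it? If not, does $\Ax_4$ help?

Without choice, ``$\cP(\aleph_\omega)$ has size at least $\lambda$'' has two
meanings. The weak one is that $\cP(\aleph_\omega)$ can be mapped onto
$\lambda$. This can happen for any $\lambda$ with no large cardinals, by
Gitik--Koepke \cite{GK}, even in $\ZF+\DC+\Ax_4$, by Fernengel--Koepke
\cite{FK}. The forcing of \cite{FK} adds no $\omega$-sequences to a model of
GCH, so it leaves the products $\prod_n\aleph_n$ as they were.

The strong meaning is that there is a sequence of $\lambda$ distinct sets.
This is the one pcf theory deals with. Apter and Koepke \cite{AK} obtained
such \emph{injective} failures of the bound in ZF, using symmetric
collapses. But the natural symmetric collapse of a singular cardinal to
$\aleph_\omega$ admits only finitely many collapsing maps at a time, so it
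destroys countable choice. We know of no earlier injective failure of the
bound in a model of countable choice. The main result gives one with DC. See
\ref{notation} for the notation.

\begin{theorem}\label{main}
If (A) then (B), where:
\begin{enumerate}
\item[(A)] $\bV_0\models\ZFC+\mathrm{GCH}$, and in $\bV_0$ the cardinals
$\kappa_1<\kappa_2<\dots$ are supercompact, $\mu=\sup_n\kappa_n$ and
$\lambda=\cf(\lambda)>\mu$;
\item[(B)] some generic extension of $\bV_0$ has an inner model $\bN$ of
$\ZF+\DC$ in which:
\begin{enumerate}
\item[(a)] $2^{\aleph_0}=\aleph_1$ and every successor cardinal is regular,
\item[(b)] $\aleph_\omega=\mu$, and the cardinals in $[\mu,\lambda]$ are
those of $\bV_0$,
\item[(c)] $\hrtg(\cP(\aleph_n))=\aleph_{n+2}$ for every $n<\omega$,
\item[(d)] there is a $<^*$-increasing sequence of length $\lambda$ in
$\prod_n\aleph_{2n+2}$,
\item[(e)] $\wlor(\cP(\aleph_\omega))=\hrtg(\cP(\aleph_\omega))=\lambda^+$,
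\item[(f)] every well orderable subset of $\prod_n\aleph_{2n+2}$ is
$<^*$-bounded in that product.
\end{enumerate}
\end{enumerate}
\end{theorem}

So in $\bN$ the cardinal $\lambda$ can be $\aleph_{\omega_4+1}$, or lie above
the first fixed point of the $\aleph$ function. By (f), the product in (d)
nevertheless carries no scale. With $\Ax_4$ the situation changes.

\begin{theorem}[$\ZF+\DC+\Ax_4$]\label{bound}
Assume $2^{\aleph_0}<\aleph_\omega$ and let $J$ be a proper ideal on
$\omega$. Then every $<_J$-increasing sequence of members of
${}^\omega\aleph_\omega$ has length $<\aleph_{\omega_4}$.
\end{theorem}

Here $\aleph_2,\aleph_3,\aleph_4$ are allowed to be singular. By
\ref{main} and Remark \ref{noDC}, neither $\Ax_4$ nor DC can be omitted.
This supports the thesis of \cite{Sh:1005} that the two axioms belong
together.

Let us explain the proof of \ref{main}. We start with a long increasing
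sequence in ${}^\omega\mu$ and collapse the ordinals in the blocks
$(\kappa_n^+,\kappa_{n+1})$. Whenever the model has a sequence of ordinals
$\rho_n<\kappa_{n+1}$, countable choice demands a sequence of collapses of
the $\rho_n$. A full support product would add one, but it need not preserve
the cardinals above $\mu$. We use a $\mu^+$-c.c.\ forcing of Prikry type
instead. It adds new, faster growing sequences of ordinals, which in turn
need collapses, and so on. To close this process we put $n$ collapses in the
$n$-th block, and let each set of the model use only $o(n)$ of them. The
order in which the collapses are chosen ensures that every sequence of
ordinals in the model is caught by slightly later collapses.

Several of the tools are old. Complete ultrafilters meeting all dense open
sets come from Keisler--Tarski \cite{KT}; see Hamkins--Seabold \cite{HS},
and Benhamou--Gitik--Hayut \cite{BGH} for their use with Prikry forcing. Here
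they take the place of guiding generics. The iteration in \S1 is a form of
Magidor's \cite{Ma}, its genericity criterion is modelled on Mathias
\cite{Mat}, and $\bN$ is defined in the manner of Solovay \cite{So}.
Claim \ref{cover} adapts the classical splitting of stationary sets by
ladders; compare Larson--Shelah \cite{LS} and, for HOD, Goldberg \cite{Go}.
The last step in the proof of \ref{bound} is Shelah's club guessing argument.

Theorem \ref{bound} concerns increasing sequences, and we leave open the
corresponding statement on cardinality.

\begin{question}
1) Does $\ZF+\DC+\Ax_4+2^{\aleph_0}<\aleph_\omega$ prove
$\aleph_\omega^{\aleph_0}<\aleph_{\omega_4}$?

\noindent 2) Can strong cardinals replace the supercompact cardinals in
\ref{main}?
\end{question}

\subsection*{(0B) Preliminaries}

\begin{convention}\label{notation}
1) For $X\neq\emptyset$, $\hrtg(X)$ is the least nonzero ordinal which is not
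a surjective image of $X$, and $\wlor(X)$ is the least ordinal which does not
inject into $X$. Cardinals are alephs.

\noindent 2) ``Almost all'' means all but finitely many. We write $f<^*g$ if
$f(n)<g(n)$ for almost all $n$, and $f<_Jg$ if this holds outside a set in
the ideal $J$; similarly for filters.

\noindent 3) In a forcing notion, $p\le q$ means that $p$ is stronger. Open
means downward closed. For an open set $O$, let $O^\perp$ be the set of
conditions with no extension in $O$. A forcing is $\kappa$-closed if
decreasing sequences of length $<\kappa$ have lower bounds. We treat generic
objects as if the ground model were countable.
\end{convention}

We freely use Easton's lemma, the L\'evy--Solovay theorem and the basic
properties of L\'evy collapses and of ordinal definability; see \cite{Je}.
We also quote the following theorems of ZFC.

\begin{fact}\label{forcingfacts}
1) (Gitik--Magidor; see \cite[\S2]{Gi}.) Assume GCH. Let
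$\langle\kappa_n\rangle_n$ be increasing with limit $\mu$, let $\lambda>\mu$
be regular, and let each $\kappa_n$ be $(\lambda+1)$-strong. Then some
cofinality preserving forcing adds no bounded subsets of $\mu$ and adds a
$<^*$-increasing sequence of length $\lambda$ in $\prod_n\kappa_n$.

\noindent 2) (Laver \cite{La}.) If $\kappa$ is supercompact and
$\theta<\kappa$, there is a $\theta$-directed closed forcing of size $\kappa$
after which $\kappa$ is supercompact, and remains so after any
$\kappa$-directed closed forcing.
\end{fact}

\begin{fact}[Shelah \cite{Sh:g}; see \cite{AM}, {\cite[Ch.~24]{Je}}]
\label{pcffacts}
Let $\ga$ be a nonempty countable set of uncountable regular cardinals.
\begin{enumerate}
\item[(a)] If $\rho=\cf(\rho)>2^{\aleph_0}$ and $D$ is a filter on $\omega$,
then every $<_D$-increasing $\rho$-sequence of ordinal valued functions has
an exact upper bound.
\item[(b)] $\pcf(\ga)$ has a largest member.
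\item[(c)] If $\gb\subseteq\pcf(\ga)$ and $|\gb|<\min(\gb)$, then each member
of $\pcf(\gb)$ is in $\pcf(\gb')$ for some countable $\gb'\subseteq\gb$.
\item[(d)] If $\nu>\cf(\nu)>\aleph_0$ is a cardinal, then
$\max\pcf\{\theta^+:\theta\in C\}=\nu^+$ for some club $C$ of $\nu$
consisting of cardinals.
\item[(e)] There are clubs $C_\alpha\subseteq\alpha$ of order type
$\omega_1$, for $\alpha<\omega_3$ of cofinality $\omega_1$, such that every
club of $\omega_3$ includes some $C_\alpha$.
\end{enumerate}
\end{fact}

\section{Guided iterations}

In this section $\bV$ is any model of ZFC.

\begin{definition}
A \emph{guide} for a forcing notion $\bbQ$ is an ultrafilter on the set
$\bbQ$ to which every dense open subset of $\bbQ$ belongs. A
\emph{$\kappa$-guide} is a $\kappa$-complete guide. When a guide is given, we
call a subset of $\bbQ$ \emph{large} if it is open and belongs to the guide.
\end{definition}

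\begin{claim}\label{guides}
1) Every $\bbQ$ has a guide. Suppose $\bbQ$ is $\kappa$-closed and $\kappa$
is $2^{|\bbQ|}$-supercompact. Then $\bbQ$ has a $\kappa$-guide. It may be
chosen to contain a given decreasing sequence of nonempty open sets whose
length has cofinality $\ge\kappa$.

\noindent 2) If $\kappa$ is inaccessible and $|\bbR|<\kappa$, then a
$\kappa$-guide for $\bbQ$ generates a $\kappa$-guide for $\bbQ$ in
$\bV^{\bbR}$.
\end{claim}

\begin{proof}
1) The dense open sets generate a proper filter. In the second case they
generate, together with the given sets, a proper $\kappa$-complete filter,
and this extends to a $\kappa$-complete ultrafilter.

2) By L\'evy--Solovay it generates a $\kappa$-complete ultrafilter. Let
$\dot D$ name a dense open set. For $r\in\bbR$ the set
$\{q:(\exists r'\le r)\ r'\Vdash q\in\dot D\}$ is dense open. The
intersection of these sets is in the guide, and is forced to be a subset of
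$\dot D$.
\end{proof}

\begin{definition}
1) A \emph{guided system} is
$\bq=\langle\bbR_k,\dot\bbQ_k,\dot\cU_k:k<\omega\rangle$, where $\bbR_0$ is
trivial, $\bbR_{k+1}=\bbR_k*\dot\bbQ_k$, and $\dot\cU_k$ is an $\bbR_k$-name
of a guide for $\dot\bbQ_k$.

\noindent 2) A \emph{test} is a sequence
$T=\langle T_k:k<\omega\rangle\in\bV$ such that $T_k$ is an $\bbR_k$-name of
a large subset of $\dot\bbQ_k$.

\noindent 3) A \emph{run} is a sequence $G=\langle g_k:k<\omega\rangle$ in an
outer model such that each $G_k=g_0*\dots*g_{k-1}$ is $\bbR_k$-generic over
$\bV$. It \emph{passes $T$ from $m$} if $g_k$ meets $T_k[G_k]$ for all
$k\ge m$. It is \emph{typical} if it passes every test from some $m$.

\noindent 4) $\bbP_\bq$ is the set of triples $(m,s,T)$ with $s\in\bbR_m$ and
$T$ a test. We let $(m',s',T')\le(m,s,T)$ when:
\begin{enumerate}
\item[(a)] $m'\ge m$ and $s'\rest m\le s$,
\item[(b)] $s'\rest k\Vdash s'(k)\in T_k$ for $m\le k<m'$,
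\item[(c)] $\Vdash T'_k\subseteq T_k$ for $k\ge m'$.
\end{enumerate}

\noindent 5) For a run $G$ let
$F_G=\{(m,s,T):s\in G_m\text{ and }G\text{ passes }T\text{ from }m\}$.

\noindent 6) In $\bV[G_m]$ the steps $k\ge m$ form a guided system, called
the \emph{$m$-th tail}.
\end{definition}

As the sets $T_k$ are open, $F_G$ is a filter. An $\bbR_m$-name of a test of
the $m$-th tail amounts to a test of $\bq$ whose entries below $m$ are
ignored. Hence the $m$-th tail of a typical run is typical over $\bV[G_m]$.

\begin{claim}\label{diag}
If $G$ is typical and $\langle T^m:m<\omega\rangle\in\bV$ is a sequence of
tests, then $G$ passes $T^m$ from $m$, for almost all $m$.
\end{claim}

\begin{proof}
Use the test whose $k$-th entry names $\bigcap_{m\le k}T^m_k$.
\end{proof}

\begin{theorem}\label{prikry}
1) The $\bbP_\bq$-generic filters are exactly the filters $F_G$ with $G$
typical.

\noindent 2) Every sentence of the forcing language is decided by a condition
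of the form $(0,\emptyset,T)$.
\end{theorem}

\begin{proof}
For open $O\subseteq\bbR_{m+1}$ let
\[
O/G_m=\{\dot q[G_m]:(s,\dot q)\in O\text{ for some }s\in G_m\}.
\]
This is an open subset of $\bbQ_m$, and $g_m$ meets it iff $G_{m+1}$ meets
$O$. The sets $O/G_m$ and $O^\perp/G_m$ are disjoint and their union is
dense, so exactly one of them is large.

For open $X\subseteq\bbP_\bq$ let $O_m(X)$ be the open set
$\{s:(\exists T)\,(m,s,T)\in X\}$.
\begin{enumerate}
\item[$(*)_1$] There is a test $T^{X,m}$ such that, if $G_m$ meets $O_m(X)$
and $G$ passes $T^{X,m}$ from $m$, then $F_G$ meets $X$.
\end{enumerate}
[Why? Take a maximal antichain of $O_m(X)$, choose a witnessing test for
each of its members, and mix the entries with $k\ge m$.]

Now let $X$ be dense open and write $O_m=O_m(X)$. By recursion on $\alpha$
define open sets
\[
O^\alpha_m=O_m\cup\{s\in\bbR_m:\text{for some }\beta<\alpha,\
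s\Vdash\text{``}O^\beta_{m+1}/\dot G_m\text{ is large''}\}.
\]
They increase with $\alpha$. Let $O^\infty_m$ be the eventual value.
\begin{enumerate}
\item[$(*)_2$] $O^\infty_m$ is dense in $\bbR_m$.
\end{enumerate}
[Why? Let $T_k$ name $(O^\infty_{k+1})^\perp/\dot G_k$ if this set is large,
and $\dot\bbQ_k$ otherwise. Every member of $(O^\infty_k)^\perp$ forces the
first case. Suppose $s\in(O^\infty_m)^\perp$ and $(m',s',T')\le(m,s,T)$. By
induction on $k\in[m,m']$ we get $s'\rest k\in(O^\infty_k)^\perp$. So
$s'\notin O_{m'}$. Thus $(m,s,T)$ has no extension in $X$, a contradiction.]

1) Let $F$ be generic. By density, the sets
$\{s\rest k:(m,s,T)\in F,\ m\ge k\}$ are the filters $G_k$ of a typical run
$G$, and $F\subseteq F_G$. As $F_G$ is a filter, $F=F_G$.

Conversely, let $G$ be typical and $X$ dense open. By $(*)_2$ there is a
least $\alpha_m$ such that $G_m$ meets $O^{\alpha_m}_m$. If $\alpha_m>0$,
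then $O^\beta_{m+1}/G_m$ is large for some $\beta<\alpha_m$. Let $T_m$ name
this set for the least such $\beta$, and $\dot\bbQ_m$ if $\alpha_m=0$. As $G$
passes $T$, for almost all $m$ either $\alpha_m=0$ or
$\alpha_{m+1}<\alpha_m$. So $\alpha_m=0$ for infinitely many $m$. By
\ref{diag} and $(*)_1$, $F_G$ meets $X$.

2) Let $X^+$ and $X^-$ be the sets of conditions forcing the sentence and its
negation, and let $X=X^+\cup X^-$. We show by induction on $\alpha$, for all
$m$, that $O_m$ is dense below every $s\in O^\alpha_m$. By $(*)_2$ for $m=0$
this suffices.

Suppose $s$ forces that $O^\beta_{m+1}/\dot G_m$ is large, where
$\beta<\alpha$. By the induction hypothesis this set is disjoint from
$O_{m+1}^\perp/\dot G_m$, so $s$ forces that $O_{m+1}/\dot G_m$ is large.
Hence for densely many $s'\le s$ there is $Y\in\{X^+,X^-\}$ such that $s'$
forces $O_{m+1}(Y)/\dot G_m$ to be large. Let $T$ agree with $T^{Y,m+1}$
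above $m$, and let $s'$ force $T_m=O_{m+1}(Y)/\dot G_m$. By $(*)_1$ and
part (1), every generic filter containing $(m,s',T)$ meets $Y$. So
$(m,s',T)\in Y$ and $s'\in O_m$.
\end{proof}

\begin{conclusion}\label{decide}
Let $G$ be typical.

\noindent 1) Suppose the guides from $m$ on are forced to be
$\kappa$-complete and $\beta<\kappa$. In $\bV[G_m]$, let $\tau$ be a name of
a subset of $\beta$ in the forcing of the $m$-th tail. Then in $\bV[G_m]$
there are a set $\sigma$ and a test of the tail such that $\tau$ has value
$\sigma$ on every typical run of the tail passing this test from $m$.

\noindent 2) Suppose $\mu$ is strong limit, every $\bbR_k$ is in $\cH(\mu)$,
and for each $\kappa<\mu$ almost all the guides are forced to be
$\kappa$-complete. Then $\bbP_\bq$ is a union of $\mu$ sets of pairwise
compatible conditions, and
$\cH(\mu)^{\bV[G]}=\bigcup_m\cH(\mu)^{\bV[G_m]}$.
\end{conclusion}

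\begin{proof}
1) Apply \ref{prikry}(2) to each sentence ``$\xi\in\tau$'' and intersect the
tests.

2) Conditions with the same $(m,s)$ are compatible. Let $\tau$ name a subset
of some $\beta<\mu$. For almost all $m$, part (1) gives an $\bbR_m$-name
$T^m$ of a test deciding $\tau$. By \ref{diag}, $G$ passes one of these from
$m$, and then $\tau[G]\in\bV[G_m]$. So $\mu$ remains a cardinal, and members
of $\cH(\mu)$ are coded by such subsets.
\end{proof}

\section{No bound in ZF + DC}

\begin{hypothesis}
Clause (A) of \ref{main} holds, and $\kappa_0=\aleph_0$.
\end{hypothesis}

\subsection*{(2A) The ground model}

\begin{claim}\label{ground}
In a generic extension of $\bV_0$ there is $A\subseteq\lambda$ such that
$\bV=\mathbf L[A]$ contains $\langle\kappa_n:n<\omega\rangle$ and satisfies:
\begin{enumerate}
\item[(a)] the cardinals in $[\mu,\lambda]$ are those of $\bV_0$, and
$\lambda^\mu=\lambda$;
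\item[(b)] there is a $<^*$-increasing $\lambda$-sequence in
$\prod_n\kappa_{n+1}$;
\item[(c)] if $n\ge1$, then every $\kappa_n$-directed closed forcing in
$\cH(\mu)$ forces that $\kappa_n$ is $\gamma$-supercompact for all
$\gamma<\mu$.
\end{enumerate}
\end{claim}

\begin{proof}
In $\bV_0$ define a guided system $\bq$ with all terms in $\cH(\mu)$. Let
$\dot\bbQ_k$ be a $\kappa_k$-directed closed Laver preparation of
$\kappa_{k+1}$, as in \ref{forcingfacts}(2). For $k\ge1$ the cardinal
$\kappa_k$ is supercompact after $\bbR_k$, so by \ref{guides}(1) we can take
$\dot\cU_k$ to be a $\kappa_k$-guide.

Let $\bV_1$ be the extension of $\bV_0$ given by \ref{forcingfacts}(1). It
has the same $\cH(\mu)$, so $\bq$ is a guided system there too. Let $H$ be
typical over $\bV_1$, and let $\bV_2=\bV_1[H]$. By \ref{decide}(2), cardinals
and regular cardinals $\ge\mu$ are preserved, and
$\cH(\mu)^{\bV_2}=\bigcup_m\cH(\mu)^{\bV_0[H_m]}$. The steps from $m$ on are
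$\kappa_m$-closed, so $\bV_2$ and $\bV_0[H_m]$ have the same
$\cH(\kappa_m)$.

To check (c) in $\bV_2$ for a forcing $\bbQ$ and an ordinal $\gamma$, take
$m>n$ with $\bbQ,\gamma\in\cH(\kappa_m)$. Then $\bV_0[H_m]^{\bbQ}$ is a
$\kappa_n$-directed closed extension of $\bV_0[H_n]$. So $\kappa_n$ is
supercompact there, and hence is $\gamma$-supercompact in $\bV_2^{\bbQ}$.

In $\bV_2$ let $A\subseteq\lambda$ code $\cH(\mu)$, the sequence of the
$\kappa_n$, the increasing $\lambda$-sequence, and a bijection from $\beta$
onto $|\beta|$ for each $\beta<\lambda$. As $\lambda$ is regular,
condensation gives $\lambda^{<\lambda}=\lambda$ in $\mathbf L[A]$.
\end{proof}

From now on the ground model is $\bV=\mathbf L[A]$, and $\kappa_n^+$ is
computed in it.

\subsection*{(2B) The forcing}

\begin{definition}
1) For $\rho\le\kappa_{n+1}$ let $I_n(\rho)=\{n\}\times\rho\times\rho$. Let
$I_n=I_n(\kappa_{n+1})$ and $I=\bigcup_nI_n$. The point
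$x=(n,\alpha,\iota)$ has \emph{level} $n$ and \emph{type} $(n,\alpha)$.

\noindent 2) For $J\subseteq I$ in $\bV$, let $\bbC(J)$ be the following
forcing of $\bV$, ordered by reverse inclusion. A condition $p$ is a function
on a set of pairs $(x,\xi)$ with $x\in J$. If $x$ has type $(n,\alpha)$, we
require $\xi<\kappa_n^+$ and $p(x,\xi)\le\alpha$. Only finitely many levels
occur in $p$, and at most $\kappa_n$ pairs of level $n$ occur. Let
$\bbC=\bbC(I)$.

\noindent 3) We identify a generic filter with its union $K$, and write
$K\rest J$ for the restriction to the pairs with $x\in J$.

\noindent 4) A set $J\in\bV$ is \emph{small} if $J\subseteq I$, it meets
finitely many levels, and $|J\cap I_n|<\kappa_{n+1}$ for all $n$.

\noindent 5) $\bbQ_n$ consists of a trivial condition and the pairs
$(\rho,p)$ with $\rho<\kappa_{n+1}$ and $p\in\bbC(I_n(\rho))$. We let
$(\rho',p')\le(\rho,p)$ iff $\rho'=\rho$ and $p'\supseteq p$.
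\end{definition}

So $\bbC(I_n)$ is a version of the L\'evy collapse of $\kappa_{n+1}$ to
$\kappa_n^{++}$. The forcing $\bbQ_n$ chooses a bounded part of it and forces
with that part.

\begin{definition}
1) Let $E=\{(n,i):i<n<\omega\}$. The \emph{level} of $(n,i)$ is $n$, and
$E_{\ge m}$ is the set of members of level $\ge m$. Order $E$ by the value of
$n+i$, breaking ties by $n$. This order has type $\omega$.

\noindent 2) A set $b\subseteq E$ is \emph{closed} if $b\in\bV$ and
$(n,i+1)\in b$ implies $(n,i)\in b$. Let $r_b(n)$ be the number of its
members of level $n$.

\noindent 3) A \emph{support} is a closed set $a$ with $\lim_n r_a(n)/n=0$.
\end{definition}

We attach a copy of $\bbQ_n$ to each $e=(n,i)\in E$. Below a condition which
fixes the ordinals $\rho$, the product $(\bbQ_n)^i$ is $\kappa_n^+$-directed
closed. So by \ref{ground}(c) and \ref{guides}(1) we can fix a
$(\bbQ_n)^i$-name $\dot\cU_e$ of a $\kappa_n$-guide for $\bbQ_n$ which
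contains $\{(\rho,p):\rho\ge\sigma\}$ for every $\sigma<\kappa_{n+1}$. It is
evaluated by the generics at $(n,0),\dots,(n,i-1)$.

\begin{claim}
Let $e=(n,i)\in E$, and let $d$ be finite and closed with $r_d(n)=i$. After
forcing with the product of the copies attached to $d$, the ultrafilter
$\cU_e$ generates a $\kappa_n$-guide for $\bbQ_n$.
\end{claim}

\begin{proof}
Work below a condition fixing the ordinals $\rho$. First force at level $n$;
this has size $<\kappa_{n+1}$. Next force at the higher levels. By Easton's
lemma this adds no $\kappa_{n+1}$-sequences, and $|\bbQ_n|=\kappa_{n+1}$.
Last force at the lower levels. This has size $<\kappa_n$, so
\ref{guides}(2) applies.
\end{proof}

So every cofinite closed $b$, in the order inherited from $E$, gives a guided
system $\bq_b$. Its finite stages are products, and its guide at $e$ is
generated by $\cU_e$. A test of $\bq_b$ becomes a test of $\bq_E$ when we put
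the whole forcing at the places outside $b$.

\begin{hypothesis}\label{G}
$G=\langle g_e:e\in E\rangle$ is typical for $\bq_E$ over $\bV$. We write
$\rho_e$ for the ordinal chosen by $g_e$, and also regard $g_e$ as a generic
function for $\bbC(I_n(\rho_e))$.
\end{hypothesis}

For cofinite closed $b$ it follows that $G\rest b$ is typical for $\bq_b$. By
\ref{decide}(2):
\begin{enumerate}
\item[$\boxplus$] every member of $\cH(\mu)^{\bV[G\rest b]}$ is in
$\bV[G\rest d]$ for some finite closed $d\subseteq b$.
\end{enumerate}
In particular, the $\kappa_n$ are regular in $\bV[G]$, and $\bV[G]$ has no
new $\omega$-sequence of members of any set in $\cH(\mu)^{\bV}$.

The order of $E$ was chosen for the sake of the next claim.

\begin{definition}
Let $a$ be a support.

\noindent 1) A set $x$ is \emph{$a$-invariant} if there are a formula $\psi$
and $y\in\bV$ such that, for every cofinite closed $b\supseteq a$, the set
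$x$ is the unique solution of $\psi(x,y,G\rest b)$ in $\bV[G\rest b]$.

\noindent 2) Let $i_a(n)=2+\max\{r_a(l):l\le n+1\}$ and
$e_a(n)=(n,i_a(n))$.
\end{definition}

Note that $i_a(n)/n\to0$. So $e_a(n)\in E\setminus a$ for almost all $n$, and
these points all lie in one support.

\begin{claim}\label{dominate}
If $f\in\prod_n\kappa_{n+1}$ is $a$-invariant, then $f(n)\le\rho_{e_a(n)}$
for almost all $n$.
\end{claim}

\begin{proof}
Fix $\psi$ and $y$ for $f$. Consider $n$ with $e_a(n)\in E$. Let $d_n$ be the
set of predecessors of $e_a(n)$, and let $b_n=d_n\cup E_{\ge n+2}$. If
$(l,i)\in a$ and $l\le n+1$, then $l+i<n+i_a(n)$. So $b_n$ is a cofinite
closed set including $a$, and $d_n$ is an initial segment of it.

Work in $\bV[G\rest d_n]$ with the tail of $\bq_{b_n}$ after $d_n$. All its
guides are $\kappa_{n+2}$-complete. Let $\tau_n$ name the value at $n$ of the
unique solution of $\psi(x,y,\dot G\rest b_n)$, if this is defined and is an
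ordinal $<\kappa_{n+1}$, and $0$ otherwise. By \ref{decide}(1) there is a test
which decides $\tau_n$, say as $\sigma_n<\kappa_{n+1}$. Make it a test of the
tail of $\bq_E$ after $d_n$, by putting $\{(\rho,p):\rho\ge\sigma_n\}$ at
$e_a(n)$ and the whole forcing at the other places outside $b_n$.

This construction is forced to be possible, so we can choose names for these
tests in $\bV$, for all $n$ together. The points $e_a(n)$ are distinct. By
\ref{diag}, for almost all $n$ the run $G$ passes the $n$-th test from
$e_a(n)$ on. For such $n$ we have
$f(n)=\tau_n[G\rest b_n]=\sigma_n\le\rho_{e_a(n)}$.
\end{proof}

\subsection*{(2C) The model and its cardinals}

We need to describe the same model in several ways.

\begin{definition}
A \emph{presentation} is a pair $(b,K)$ where $b$ is cofinite and closed and
$K$ is $\bbC$-generic over $\bV[G\rest b]$. It determines the following.
\begin{enumerate}
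\item[(a)] $\cB=\bigcup\{\cH(\mu)^{\bV[G\rest b][K\rest J]}:
J\text{ small}\}$.
\item[(b)] $\Gamma$ is the set of functions from $E$ to $\cB$ which agree
with $G$ at almost all points.
\item[(c)] $\bU$ is the least inner model of ZF containing $A$ and $\Gamma$.
\item[(d)] A set is \emph{tame} if it is definable in $\bU$ from ordinals,
$A$, $\Gamma$, a member of $\cB$, and $G'\rest a$ for some $G'\in\Gamma$ and
some support $a$.
\item[(e)] $\bN$ is the class of hereditarily tame sets.
\end{enumerate}
\end{definition}

All these depend only on $\Gamma$. Tameness is definable in $\bU$ from $A$
and $\Gamma$, and a set definable in $\bU$ from finitely many tame sets is
tame. So, as for HOD, $\bN$ is a transitive model of ZF. It includes $\bV$
and $\cB$.

\begin{definition}
A \emph{term} is a triple $t=(\alpha,a,J)$ of an ordinal, a support and a
small set. For a presentation $(b,K)$ with $a\subseteq b$, and a function $c$
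with $c\rest J\in\cB$, let $t[c]$ be the $\alpha$-th set in the canonical
enumeration of the sets definable in $\bU$ from ordinals, $A$, $\Gamma$,
$G\rest a$ and $c\rest J$.
\end{definition}

By $\boxplus$, applied to a name, each member of $\cB$ lies in some
$\bV[G\rest d][K\rest J]$ with $d\subseteq b$ finite and $J$ small. So it is
definable from ordinals, $A$, $G\rest d$ and $K\rest J$. Hence the tame sets
are exactly the sets $t[K]$. Similarly, every member of $\bU$ is definable
in $\bU$ from ordinals, $A$, $\Gamma$, $G\rest b$ and some $K\rest J$ with
$J$ small.

\begin{claim}\label{homog}
Let $(b,K)$ be a presentation and let $J\subseteq I$ be in $\bV$.

\noindent 1) If $p\in\bbC$ and $K^p$ is obtained from $K$ by overwriting with
$p$, then $(b,K^p)$ is a presentation with the same $\Gamma$.

\noindent 2) A true statement about $\Gamma$ and members of
$\bV[G\rest b][K\rest J]$, the latter given by $\bbC(J)$-names, is forced by
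a condition included in $K\rest J$.

\noindent 3) If $x\in\bU$ and $x\subseteq\bV[G\rest b][K\rest J]$, then
$x\in\bV[G\rest b][K\rest(J\cup J')]$ for some small $J'$.
\end{claim}

\begin{proof}
1) The restriction of $K$ to $\dom(p)$ is a condition. So $K^p$ is the image
of $K$ under an automorphism in $\bV$ which permutes the values at each
point of $\dom(p)$. This changes none of the models
$\bV[G\rest b][K\rest J']$.

2) If $p$ forces the statement, then so does $p\rest J$. Indeed, if
$K'\supseteq p\rest J$ is generic, then overwriting $K'$ with $p$ changes
neither the extension, nor $\Gamma$, nor $K'\rest J$.

3) Take $J'$ from a definition of $x$ and apply (2) to $J\cup J'$.
\end{proof}

The next claim moves finitely many of the $g_e$ into $K$.

\begin{claim}\label{move}
If (A) then (B), where:
\begin{enumerate}
\item[(A)]
\begin{enumerate}
\item[(a)] $(b',K')$ is a presentation and $b\subseteq b'$ is cofinite and
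closed,
\item[(b)] $I^+$ is the disjoint union of $I$ and of a copy of $I_n(\rho_e)$
for each $e=(n,i)\in b'\setminus b$, and $K^+$ is the function on it formed
from $K'$ and these $g_e$,
\item[(c)] $J$ is small, $\pi\in\bV$ is a type preserving injection from $J$
into $I^+$, and $p\in\bbC(J)$;
\end{enumerate}
\item[(B)] there is a presentation $(b,K)$ such that:
\begin{enumerate}
\item[(a)] it has the same $\Gamma$ as $(b',K')$,
\item[(b)] $K\rest J$ is the function $(x,\xi)\mapsto K^+(\pi(x),\xi)$,
overwritten with $p$,
\item[(c)] $\langle g_e:e\in b'\setminus b\rangle\in\bV[K\rest J']$ for some
small $J'$.
\end{enumerate}
\end{enumerate}
\end{claim}

\begin{proof}
Any finitely many of the $g_e$ are mutually generic over $\bV$. So by
$\boxplus$, the sequence $\langle g_e:e\in b'\setminus b\rangle$ is generic
over $\bV[G\rest b]$. Hence $K^+$ is generic over $\bV[G\rest b]$ for
$\bbC(I^+)$, defined in the obvious way.

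Each type of level $n$ has $\kappa_{n+1}$ points in $I$ and in $I^+$, and
fewer in $J$. So $\pi$ extends in $\bV$ to a type preserving bijection from
$I$ onto $I^+$. Pull $K^+$ back along it and overwrite with $p$, obtaining
$K$. The bijection preserves smallness in both directions. This gives (c),
and shows that the families of models $\bV[G\rest b][K\rest J']$ and
$\bV[G\rest b'][K'\rest J']$, for small $J'$, are cofinal in each other. So
$\cB$ and $\Gamma$ are unchanged.
\end{proof}

\begin{claim}\label{indep}
Let $\bar t$ be a finite sequence of terms whose supports are included in the
support $a$ and whose small sets are included in the small set $J$. Let
$p\in\bbC(J)$, and let $\varphi$ be a formula with ordinal parameters. Then
the truth value of
\[
p\text{ forces over }\bV[G\rest b]\text{ that }
\dot\bU\models\varphi(\bar t[\dot K],A,\dot\Gamma)
\]
is the same for all cofinite closed $b\supseteq a$. When it holds we write
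$p\Vdash\varphi(\bar t)$.
\end{claim}

\begin{proof}
We compare $b$ with $E$. Suppose $p$ forces the statement over
$\bV[G\rest b]$, and let $K'\supseteq p$ be generic over $\bV[G]$. By
\ref{move}, with $\pi$ the identity, there is a presentation $(b,K)$ with the
same $\Gamma$ as $(E,K')$ and with $K\rest J=K'\rest J$. So the statement
holds for $K'$, and $p$ forces it over $\bV[G]$.

If $p$ does not force it over $\bV[G\rest b]$, then by \ref{homog}(2) some
$q\le p$ in $\bbC(J)$ forces its negation. By what was just shown, $q$ forces
the negation over $\bV[G]$ too.
\end{proof}

Fix a $\bbC$-generic $K$ over $\bV[G]$. Unless another presentation is named,
$\Gamma$, $\bU$ and $\bN$ now refer to $(E,K)$.

\begin{claim}\label{cardinals}
$\bN$ satisfies clauses (a)--(f) of \ref{main}(B).
\end{claim}

\begin{proof}
For $n<\omega$ and small $J$ let
$\bW_{n,J}=\bV[G][K\rest(J\cup\bigcup_{l<n}I_l)]$. By $\boxplus$, applied to
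a name, each bounded subset of $\mu$ in this model lies in a submodel using
only finitely many $g_e$. Once the $\rho_e$ are fixed, this submodel is an
extension of $\bV$ by a product over finitely many levels. The factor of level
$l$ is $\kappa_l^+$-closed. It has size $<\kappa_{l+1}$ if $l\ge n$, and is
$\kappa_{l+1}$-c.c.\ of size $\kappa_{l+1}$ if $l<n$. Easton's lemma and a
count of names now give:
\begin{enumerate}
\item[$(*)_1$] all $\kappa_l$ and $\kappa_l^+$ are regular in $\bW_{n,J}$;
\item[$(*)_2$] in $\bW_{n,J}$ we have $2^{\kappa_n}<\kappa_{n+1}$, and
$2^{\kappa_{n-1}^+}=\kappa_n$ if $n>0$;
\item[$(*)_3$] every subset of $\kappa_n$ in $\bW_{n,J}$ is in
$\bW_{n,\emptyset}$.
\end{enumerate}

By \ref{homog}(3), each set of ordinals in $\bN$ lies in some $\bW_{0,J}$. So
$\kappa_n$ and $\kappa_n^+$ are regular in $\bN$. A coordinate of $K$ of type
$(n,\alpha)$ maps $\kappa_n^+$ onto $\alpha+1$, and belongs to $\bN$. Hence in
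$\bN$
\[
\aleph_{2n}=\kappa_n,\qquad \aleph_{2n+1}=\kappa_n^+,\qquad
\aleph_\omega=\mu.
\]
The reals of $\bN$ are those of $\bV$, where they number fewer than
$\kappa_1$. So $2^{\aleph_0}=\aleph_1$ in $\bN$.

Let $\theta$ be $\kappa_n$ or $\kappa_{n-1}^+$, and let $h\in\bN$ map
$\cP(\theta)^{\bN}$ onto an ordinal $\gamma$. By $(*)_3$ we have
$h\subseteq\bW_{n,\emptyset}$, so by \ref{homog}(3), $h$ lies in some
$\bW_{n,J}$. By $(*)_1$ and $(*)_2$, $\gamma<\kappa_{n+1}$ in the first case
and $\gamma<\kappa_n^+$ in the second. As $\cP(\theta)$ maps onto $\theta^+$
in ZF, this proves (c).

The forcing $\bbP_{\bq_E}\times\bbC$ is $\mu^+$-c.c.\ by \ref{decide}(2),
since $|\bbC|=\mu$. Up to equivalence of names it has size
$\le2^\mu\le\lambda$. So it preserves cardinals and regular cardinals above
$\mu$, and $|\cP(\mu)|\le\lambda$ in $\bV[G][K]$. As
$\bV\subseteq\bN\subseteq\bV[G][K]$, clauses (a), (b), (d) and (e) now follow
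from \ref{ground}.

For (f), the members of a well ordered subset of $\prod_n\kappa_{n+1}$ in
$\bN$ all have the form $f=t[K]$, with $t=(\alpha,a,J)$ for one fixed pair
$(a,J)$. The forcing $\bbC(J)$ is $\aleph_1$-closed in $\bV[G]$. So for each
such $f$ there is $p\in\bbC(J)$ with $p\Vdash t(n)=f(n)$ for all $n$. By
\ref{indep}, $f$ is $a$-invariant. By \ref{dominate}, $f$ is eventually below
the function $n\mapsto\rho_{e_a(n)}+1$, which is in $\bN$.
\end{proof}

\subsection*{(2D) Dependent choice}

The following completes the proof of \ref{main}.

\begin{theorem}\label{dc}
$\bN\models\DC$.
\end{theorem}

\begin{proof}
Call $R$ \emph{bad} if, in $\bN$, it is a nonempty relation whose range is
included in its domain, and there is no $\langle x_k:k<\omega\rangle$ with
$(x_k,x_{k+1})\in R$ for all $k$. This can be expressed in $\bU$ using $A$
and $\Gamma$. If DC fails in $\bN$, there are terms $t_*=(\alpha_*,a_0,J_0)$
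and $t_0=(\alpha_0,a_0,J_0)$ and a condition $p_0\in\bbC(J_0)$ such that
\[
p_0\Vdash\text{``}t_*\text{ is bad and }t_0\in\dom(t_*)\text{''}.
\]

\noindent\underline{Stage A}: A sequence of terms.

In $\bV[G]$ we choose terms $t_k=(\alpha_k,a_k,J_k)$ and conditions
$p_k\in\bbC(J_k)$ by induction, so that:
\begin{enumerate}
\item[$(*)_1$]
\begin{enumerate}
\item[(a)] $a_k\subseteq a_{k+1}$, $J_k\subseteq J_{k+1}$ and
$p_k\subseteq p_{k+1}$,
\item[(b)] if $(n,i)\in a_{k+1}\setminus a_k$, then $i<n/(k+1)$,
\item[(c)] $p_{k+1}\Vdash(t_k,t_{k+1})\in t_*$.
\end{enumerate}
\end{enumerate}
[Why possible? We have $p_k\Vdash t_k\in\dom(t_*)$. Let $K'\supseteq p_k$ be
generic over $\bV[G]$. In the presentation $(E,K')$ there is a term
$t=(\alpha,a',J')$ with $(t_k[K'],t[K'])\in t_*[K']$. We may assume
$a'\supseteq a_k$ and $J'\supseteq J_k$. Take $m$ such that
$r_{a'}(n)\le n/(k+1)$ for all $n\ge m$. Let $b=a_k\cup E_{\ge m}$ and
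$a_{k+1}=a'\cap b$, so (b) holds.

By \ref{move} there is a presentation $(b,K'')$ with the same $\Gamma$ as
$(E,K')$ and with $K''\rest J'=K'\rest J'$. Moreover, for some small
$J_{k+1}\supseteq J'$ all the $g_e$ with $e\notin b$ are in
$\bV[K''\rest J_{k+1}]$. So $G\rest a'$ and $K'\rest J'$ are definable from
ordinals, $A$, $G\rest a_{k+1}$ and $K''\rest J_{k+1}$. Hence
$t[K']=t_{k+1}[K'']$ for a suitable $\alpha_{k+1}$. The terms $t_k$ and $t_*$
have the same values in the two presentations. By \ref{homog}(2), some
$p_{k+1}$ with $p_k\subseteq p_{k+1}\subseteq K''\rest J_{k+1}$ forces
$(t_k,t_{k+1})\in t_*$ over $\bV[G\rest b]$. By \ref{indep}, (c) holds.]

We make the choices canonical by using the well ordering of $\mathbf L[A]$.
First take the least possible $a_{k+1}$, and then the least triple
$(\alpha_{k+1},J_{k+1},p_{k+1})$ which works with it. Let $a=\bigcup_ka_k$
and $\mathbf s=\langle(t_k,p_k):k<\omega\rangle$.

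\medskip
\noindent\underline{Stage B}: The sequence is tame.
\begin{enumerate}
\item[$(*)_2$] $\langle a_k:k<\omega\rangle\in\bV$, and $a$ is a support.
\end{enumerate}
[Why? $\bV[G]$ has no new reals. By $(*)_1$(b), for all $k$ and $n$ we have
$r_a(n)\le\max\{r_{a_k}(n),\,1+n/(k+1)\}$.]
\begin{enumerate}
\item[$(*)_3$] $\mathbf s$ is $a$-invariant.
\end{enumerate}
[Why? Take $A$, $\langle\kappa_n:n<\omega\rangle$,
$\langle a_k:k<\omega\rangle$, $t_*$, $t_0$ and $p_0$ as parameters. Given
these, $\mathbf s$ is defined by a recursion which refers to $\Vdash$ only
for one formula, and only for terms with supports included in $a$. By
\ref{indep}, it gives the same result in every $\bV[G\rest b]$ with
$b\supseteq a$ cofinite and closed.]
\begin{enumerate}
\item[$(*)_4$] $\mathbf s$ is tame.
\end{enumerate}
[Why? Let $\psi$ and $y$ witness $(*)_3$, and let $b_m=a\cup E_{\ge m}$. In
$\bU$, the sequence $\mathbf s$ is the unique $x$ with the following property:
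whenever $G'\in\Gamma$ extends $G\rest a$, for almost all $m$ we have
$\bV[G'\rest b_m]\models\psi(x,y,G'\rest b_m)$.]

\medskip
\noindent\underline{Stage C}: Collapses inside $\bN$.

Let $f(n)$ be the least $\rho$ such that $J_k\cap I_n\subseteq I_n(\rho)$ for
all $k$. Then $f(n)<\kappa_{n+1}$, as $\kappa_{n+1}$ is regular in $\bV[G]$.
By $(*)_3$, $f$ is $a$-invariant. So by \ref{dominate} there is $n_*$ such
that $e_a(n)\in E\setminus a$ and $f(n)\le\rho_{e_a(n)}$ for all $n\ge n_*$.
Let $p=\bigcup_kp_k$, and let $c$ be the function
\[
\bigcup_{n<n_*}K\rest I_n(f(n))\ \cup\
\bigcup_{n\ge n_*}g_{e_a(n)}\rest I_n(f(n)),
\]
overwritten with $p$. Then $c$ is tame, by $(*)_4$ and because the points
$e_a(n)$ lie in one support.
\begin{enumerate}
\item[$(*)_5$] For each $k$ there is a presentation $(b,K_k)$, with the same
$\Gamma$ as $(E,K)$, such that $a\subseteq b$ and $K_k\rest J_k=c\rest J_k$.
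\end{enumerate}
[Why? Take $m>n_*$ above all levels of $J_k$, and let $b=a\cup E_{\ge m}$.
Then $e_a(n)\notin b$ for $n_*\le n<m$. Let $\pi$ be the identity on the
points of $J_k$ of level $<n_*$. Let it send each point of level $n\ge n_*$
to the corresponding point in the copy belonging to $e_a(n)$. The sequence
$\langle p_j\rest J_k:j<\omega\rangle$ is in $\bV$ by $\boxplus$, so
$p\rest J_k\in\bbC(J_k)$. Apply \ref{move} to $(E,K)$, $b$, $J_k$, $\pi$ and
$p\rest J_k$.]

As $p_k\subseteq K_k$, everything forced by $p_k$ holds in the presentation
$(b,K_k)$. This has the same $\bU$ and $\bN$ as $(E,K)$. So $R=t_*[c]$ is
bad, and the sets $x_k=t_k[c]$ satisfy $(x_k,x_{k+1})\in R$ for all $k$. The
sequence $\langle x_k:k<\omega\rangle$ is definable in $\bU$ from $A$,
$\Gamma$, $G\rest a$, $\mathbf s$ and $c$, so it is tame. Its entries are in
$\bN$, since $R\in\bN$. So it belongs to $\bN$, contradicting that $R$ is bad.
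\end{proof}

\begin{remark}\label{noDC}
If we omit $G$, we get a symmetric collapse of the kind used in \cite{AK},
namely the least model of ZF containing $A$ and
$\bigcup\{\cH(\mu)^{\bV[K\rest J]}:J\text{ small}\}$. The proofs of
\ref{homog} and \ref{cardinals} give (a)--(e) for it. Each of its sets of
ordinals lies in an $\aleph_1$-closed extension $\bV[K\rest J]$, so it has no
new countable sets of ordinals and satisfies $\Ax_4$. Thus DC is needed in
\ref{bound}.
\end{remark}

\section{The bound returns}

In this section $\bV$ is a universe of $\ZF+\DC$. Alephs, cardinalities and
cofinalities are those of $\bV$ unless we say otherwise.

\subsection*{(3A) With $\Ax_4$}

\begin{claim}\label{cover}
Let $w$ well order ${}^\omega\chi$, where $\chi$ is a cardinal. Let $z$ be a
set, and let $\bM$ be the class of sets hereditarily ordinal definable from
$w$ and $z$. So $\bM\models\ZFC$ and ${}^\omega\chi\subseteq\bM$.

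\noindent 1) If $\alpha<\chi$ is an infinite regular cardinal of $\bM$, then
$\cf(\alpha)=|\alpha|$.

\noindent 2) If $\nu$ is a singular cardinal and $\nu^+<\chi$, then
$(\nu^+)^{\bM}=\nu^+$.
\end{claim}

\begin{proof}
1) We may assume $\alpha>\omega$, so $\cf(\alpha)>\omega$. For $\beta<\alpha$
of cofinality $\omega$, let $\eta_\beta$ be the $w$-first increasing
$\omega$-sequence with limit $\beta$. Call an interval \emph{heavy} if
$\eta_\beta$ has a value in it for stationarily many $\beta<\alpha$.
\begin{enumerate}
\item[$(*)$] For every $\xi<\alpha$ there is $\xi'<\alpha$ such that
$[\xi,\xi')$ is heavy.
\end{enumerate}
[Why? Otherwise, by DC, choose ordinals $\xi<\xi_0<\xi_1<\dots<\alpha$ and
clubs $C_n$ of $\alpha$ such that $C_n$ witnesses that $[\xi,\xi_n)$ is not
heavy and $\xi_{n+1}\in C_0\cap\dots\cap C_n$. Then $\beta=\sup_n\xi_n$ is in
every $C_n$. So $\eta_\beta$ has no value in $[\xi,\beta)$, which is absurd.]

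Define a continuous sequence by letting $\zeta_0=0$ and letting $\zeta_{i+1}$
be least such that $[\zeta_i,\zeta_{i+1})$ is heavy. It is in $\bM$, where
$\alpha$ is regular, so $\zeta_i<\alpha$ for all $i<\alpha$. Fix a club $C$
of $\alpha$ of order type $\cf(\alpha)$. Send $i<\alpha$ to the first pair
$(\beta,n)\in C\times\omega$ with $\eta_\beta(n)\in[\zeta_i,\zeta_{i+1})$.
This map is one-to-one, so $|\alpha|\le\cf(\alpha)$.

2) By (1), $|(\nu^+)^{\bM}|$ is regular, so it is not $\nu$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{bound}]
Suppose $\bar f$ is $<_J$-increasing of length $\aleph_{\omega_4}$. Let
$\chi=\hrtg({}^\omega\aleph_{\omega_4})$. By $\Ax_4$ there is a well ordering
$w$ of ${}^\omega\chi$. Let $\bM$ be as in \ref{cover} with $z=(\bar f,J)$,
so $\bar f,J\in\bM$. We always compute $\pcf$ in $\bM$.
\begin{enumerate}
\item[$(*)_1$] Let $\theta_n<\aleph_{\omega_4}$ be limit ordinals, let
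$D\in\bM$ be an ultrafilter on $\omega$, and let
$\tau=\cf^{\bM}(\prod_n\theta_n/D)$. Then
$|\tau|=\cf(\prod_n\cf(\theta_n)/D)$.
\end{enumerate}
[Why? We have $\tau<\chi$. The linear order $\prod_n\theta_n/D$ is the same
in $\bM$ and in $\bV$, so its cofinality in $\bV$ is $\cf(\tau)=|\tau|$. By
countable choice, $\prod_n\cf(\theta_n)/D$ embeds cofinally in it.]

From $(*)_1$ and \ref{cover}(1) we get:
\begin{enumerate}
\item[$(*)_2$] if $\gb\subseteq\aleph_{\omega_4}$ is a countable set of
regular cardinals of $\bM$, then the set $\{|\tau|:\tau\in\pcf(\gb)\}$
depends only on $\{|\theta|:\theta\in\gb\}$.
\end{enumerate}
Let $\ga$ be the set of uncountable regular cardinals below $\aleph_\omega$.
Let $\Omega=\omega_4^{\bM}\le\omega_4$, and let $S$ be the set of nonzero
limit ordinals below $\Omega$. For $\delta\in S$ the cardinal $\aleph_\delta$
is singular, so $\aleph_{\delta+1}$ is its successor in $\bM$.
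\begin{enumerate}
\item[$(*)_3$] For $\delta\in S$ there is $\tau_\delta\in\pcf(\ga)$ with
$|\tau_\delta|=\aleph_{\delta+1}$.
\end{enumerate}
[Why? Let $\rho=\aleph_{\delta+1}$. Note that
$(2^{\aleph_0})^{\bM}<\aleph_\omega$. In $\bM$ take an ultrafilter $D$
disjoint from $J$ and, by \ref{pcffacts}(a), an exact upper bound $h$ of
$\bar f\rest\rho$ modulo $D$. We may assume that each $h(n)$ is a nonzero
limit ordinal $\le\aleph_\omega$. By $(*)_1$, $\prod_n\cf(h(n))/D$ has
cofinality $\rho$. As $\rho>2^{\aleph_0}$, we have $\cf(h(n))\in\ga$ on a set
in $D$. The cofinality of this ultraproduct in $\bM$ is as required, by
$(*)_1$ again.]

Take each $\tau_\delta$ least. For countable nonempty $X\subseteq S$ define
the ordinal $F(X)$ by
\[
|\max\pcf\{\aleph_{\delta+1}:\delta\in X\}|=\aleph_{F(X)}.
\]
The functions $F$, $\delta\mapsto\tau_\delta$ and
$\delta\mapsto\aleph_\delta$ (for $\delta<\Omega$) are definable from $w$ and
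$z$, so they are in $\bM$. Clearly $F$ is monotone.
\begin{enumerate}
\item[$(*)_4$] If $\eta<\Omega$ has uncountable cofinality, there is a club
$C\subseteq S$ of $\eta$ in $\bM$ such that $F(X)\le\eta+1$ for all countable
nonempty $X\subseteq C$.
\end{enumerate}
[Why? In $\bM$, the cardinal $\aleph_\eta$ is singular of uncountable
cofinality. Pull the club given by \ref{pcffacts}(d) back under
$\delta\mapsto\aleph_\delta$.]
\begin{enumerate}
\item[$(*)_5$] If $X\in\bM$ is a subset of $S$ of order type $\omega_1$, then
$F(X')\ge\sup(X)$ for some proper initial segment $X'$ of $X$.
\end{enumerate}
[Why? Let $\gb=\{\tau_\delta:\delta\in X\}$. An ultrafilter of $\bM$ on $\gb$
containing the final segments gives $\tau\in\pcf(\gb)$ with
$\tau\ge\aleph_{\sup(X)}$. By \ref{pcffacts}(c),
$\tau\in\pcf\{\tau_\delta:\delta\in X'\}$ for a proper initial segment $X'$.
Now use $(*)_2$.]

Finally work in $\bM$, with its $\omega_3$, and let the $C_\alpha$ be as in
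\ref{pcffacts}(e). Choose an increasing continuous sequence
$\langle\eta_i:i\le\omega_3\rangle$ in $S$ as follows. Write
$X_{\alpha,i}=\{\eta_j:j\in C_\alpha,\ j\le i\}$. We demand
$\eta_{i+1}>F(X_{\alpha,i})$ whenever this value is defined and is $<\Omega$.
This is possible because $\Omega$ is regular and there are only $\omega_3$
many $\alpha$.

Let $C$ be given by $(*)_4$ for $\eta=\eta_{\omega_3}$, and take $\alpha$
with $C_\alpha\subseteq\{i:\eta_i\in C\}$. By $(*)_5$ there is $i<\alpha$
with $F(X_{\alpha,i})\ge\eta_\alpha$. But $X_{\alpha,i}\subseteq C$, so
$F(X_{\alpha,i})\le\eta+1<\Omega$. Hence
$F(X_{\alpha,i})<\eta_{i+1}<\eta_\alpha$, a contradiction.
\end{proof}

\subsection*{(3B) With longer dependent choice}

For $\lambda\ge\aleph_{\omega_2}$, the next claim shows that DC cannot be
replaced by $\DC_{\aleph_1}$ in \ref{main}. The proof just counts the choices
in Shelah's construction of exact upper bounds; compare \cite[\S1]{Sh:497}.

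\begin{claim}[$\ZF+\DC_{\aleph_1}$]
Assume $2^{\aleph_0}=\aleph_1$, and let $\langle f_\beta:\beta<\lambda\rangle$
be $<^*$-increasing in ${}^\omega\aleph_\omega$. Then there are at most
$\aleph_1$ regular cardinals in $(\aleph_\omega,\lambda]$.
\end{claim}

\begin{proof}
Let $\rho$ be such a cardinal. Upper bounds will be those of
$\langle f_\beta:\beta<\rho\rangle$ under $\le^*$. Suppose there is no least
one. We choose upper bounds $h_\xi$ for $\xi<\omega_1$. Given the earlier
ones, let $f^\xi_\beta(n)$ be the least member of
$\{\aleph_\omega\}\cup\{h_\zeta(n):\zeta<\xi\}$ which is $\ge f_\beta(n)$.
The functions $f^\xi_\beta$ are $\le^*$-increasing in $\beta$, and at most
$\aleph_1$ of them are distinct. So they are eventually equal modulo finite
to one upper bound $u_\xi$. Let $h_\xi$ be an upper bound which is below
$u_\xi$ infinitely often.

For large enough $\beta<\rho$ we now have $f^{\xi+1}_\beta\neq f^\xi_\beta$
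for all $\xi<\omega_1$. This is impossible, since each $f^\xi_\beta(n)$ is
non-increasing in $\xi$ and so changes only finitely often.

So there is a least upper bound $h\le\aleph_\omega$, and it is exact. Indeed,
if $g<^*h$, the sets $\{n:f_\beta(n)\le g(n)\}$ are eventually constant
modulo finite. The eventual value is finite, since otherwise we could lower
$h$ to $g$ on it. By countable choice, $\prod_n\cf(h(n))$ has true cofinality
$\rho$ modulo finite. Thus $\rho$ is determined by
$\langle\cf(h(n)):n<\omega\rangle$, and there are only $\aleph_1$ such
sequences.
\end{proof}

\end{document}
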